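\documentclass[preprint,12pt]{elsarticle}

\usepackage[a4paper, total={7.0in, 9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dn}{\mathord{\downarrow}\hspace{0.05em}}
\newcommand{\up}{\mathord{\uparrow}\hspace{0.05em}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A complete lattice is productively Scott sober if and only if its Lawson space is co-sober}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a dcpo productively sober if its product with every Scott sober dcpo is Scott sober. We prove that a complete lattice is productively sober if and only if its Lawson space is co-sober. For an arbitrary dcpo $P$, we prove that productive sobriety is decided by the single product $P\times\sigma(P)$, and that every failure is witnessed by a Scott sober co-frame. As applications, the open set lattice of a Polish space is productively sober exactly when the space is $\sigma$-compact, a complete Boolean algebra is productively sober exactly when its Scott space is locally compact, and every frame with fewer than $2^{\aleph_0}$ elements is productively sober.
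\end{abstract}

\begin{keyword}
Scott topology; sober space; Lawson topology; co-sober space; complete lattice
\end{keyword}

\end{frontmatter}

\section{Introduction}

A space is sober when it can be rebuilt from its lattice of open sets. This is the hypothesis under which Stone duality and the Hofmann--Mislove theorem apply. The spaces of domain theory are dcpos with the Scott topology. They are sober for continuous and quasicontinuous dcpos (\cite{GG}), but not in general. Counterexamples were found among dcpos by Johnstone (\cite{Jo}), among complete lattices by Isbell (\cite{Is}), among frames by Xu, Xi and Zhao (\cite{XXZ}), among countable distributive complete lattices by Miao, Xi, Li and Zhao (\cite{MXLZ}), and among complete Boolean algebras by Xi, Shen and Zhao (\cite{XSZ}).

Products cause a further difficulty, since the topology of $\Sigma(P\times Q)$ may be strictly finer than that of $\Sigma P\times\Sigma Q$. For the topologies themselves there is a classical exact result: they agree for every dcpo $Q$ if and only if $\Sigma P$ is core-compact (\cite[Theorem II-4.13]{GG}). For sobriety, Xu and Zhao asked whether a product of two Scott sober dcpos is Scott sober (\cite{XZ}). Miao, Xi, Jia, Li and Zhao gave a counterexample (\cite{MXJLZ}), and He deduced from their dcpos a counterexample consisting of two co-frames (\cite{He}). In the positive direction, Xu proved that products of countably presented frames are Scott sober (\cite{Xu}), and Xu and Ji proved the same for countable meet-continuous complete lattices (\cite{XJ}). These two results restrict all the factors and proceed by showing that the two topologies agree. Neither the examples nor the sufficient conditions answer the underlying question:
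$$
\text{For which dcpos $P$ is $\Sigma(P\times Q)$ sober whenever $\Sigma Q$ is sober?}
$$
We call such a dcpo \emph{productively sober}. In this paper we answer the question. For a complete lattice $L$, and more generally for a Lawson compact dcpo, we prove (Theorem~\ref{thm:B})
$$
L\text{ is productively sober}\ \Longleftrightarrow\ \text{the Lawson space of $L$ is co-sober}.
$$
Co-sobriety is the property introduced by Escard\'o, Lawson and Simpson (\cite{ELS}). Here it says that every Lawson compact set with at least two points is the union of two proper Lawson compact subsets. For an arbitrary dcpo $P$ we obtain a criterion of a different kind (Theorem~\ref{thm:A}): $P$ is productively sober if and only if every irreducible closed subset of $\Sigma(P\times\sigma(P))$ has the form $\dn p\times B$. When this fails, there is a Scott sober co-frame $M$ such that $\Sigma(P\times M)$ is not sober. Thus every dcpo that occurs in some counterexample already occurs in one whose other factor is a co-frame, and the theorem of \cite{He} follows by applying this twice.

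The Lawson criterion can be evaluated on familiar lattices. We determine the productively sober regular frames (Theorem~\ref{thm:reg}). In particular, the open set lattice of a first countable $T_3$ space is productively sober if and only if the space is C-scattered, and a complete Boolean algebra is productively sober if and only if its Scott space is locally compact. We also prove that every frame with fewer than $2^{\aleph_0}$ elements is productively sober (Theorem~\ref{thm:small}). Xu located the least size of a Scott non-sober frame between $\aleph_1$ and $2^{\aleph_0}$ (\cite{Xu}), so this size is exactly $2^{\aleph_0}$.

The main obstacle is that the natural test factor $\sigma(P)$ need not be Scott sober. We replace it by the closed set lattice of a space built from ordinal-indexed copies of a principal ideal of $\sigma(P)$. The replacement is Scott sober, and irreducible sets can be lifted to it. Several ideas come from earlier work. Making every proper closed set bounded, by approaching a top element in many ways, is the device of \cite{MXJLZ}. Passing to a lattice of closed sets, and proving its sobriety by adjoining relatively compact points as in Lemma~\ref{lem:sober}, is the method of \cite{He}. The set of pairs $(a,\dn a)$ plays a role similar to that of the complement graph of a Boolean algebra in the work of Ji and Xu (\cite{JX}). Lemma~\ref{lem:compact}(1) and Lemma~\ref{lem:tau}(1),(2) are familiar compactness arguments (compare \cite{GG,XL,JJL}), which we include for completeness.

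\section{Preliminaries}

Our terminology follows \cite{GG}. For a dcpo $P$, we write $\sigma(P)$ for the Scott topology, $\Sigma P$ for the Scott space and $\Gamma P$ for the lattice of Scott closed sets. We call $P$ \emph{Scott sober} if $\Sigma P$ is sober, that is, if every irreducible Scott closed set has a largest element. By Zorn's lemma, each point of a Scott closed set lies below a maximal point of that set. For a space $X$, we write $\OO(X)$ for its frame of open sets and $\Gamma X$ for its co-frame of closed sets. Closures and continuous images of irreducible sets are irreducible. A nonempty relatively open subset of an irreducible set is dense in it.

Products of dcpos carry the coordinatewise order, and $\pi_1,\pi_2$ denote the projections. The \emph{sections} of $C\subseteq P\times Q$ are
$$C^{y}=\{x\mid (x,y)\in C\},\qquad C_{x}=\{y\mid (x,y)\in C\}.$$
The set $C$ is Scott closed if and only if all its sections are Scott closed (\cite[Lemma II-2.8]{GG}). Put $P^{*}=(\Gamma P)^{op}$. This lattice is isomorphic to $\sigma(P)$, and its directed suprema are filtered intersections. If $C$ is Scott closed, then $y\mapsto C^{y}$ is a Scott continuous map from $Q$ to $P^{*}$. The set
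$$\Omega_P=\{(x,F)\in P\times P^{*}\mid x\in F\}$$
is Scott closed.

The \emph{Lawson topology} of $P$ has the Scott closed sets and the sets $\up x$ as a subbase of closed sets. The resulting space $\Lambda P$ is $T_1$, and it is compact when $P$ is a complete lattice. A nonempty Lawson compact set $A$ is \emph{$k$-irreducible} if $A=A_1\cup A_2$, with $A_1,A_2$ Lawson compact, implies $A=A_1$ or $A=A_2$. The space $\Lambda P$ is \emph{co-sober} if every $k$-irreducible set is a singleton. Since all subsets of a $T_1$ space are saturated, this agrees with the definition in \cite{ELS}.

For an ultrafilter $\mathscr U$ on $P$, the set of its Scott limits is the Scott closed set
$$\lim\mathscr U=\bigcap_{S\in\mathscr U}\overline{S},$$
where the bar denotes Scott closure. A point $a$ is a Lawson limit of $\mathscr U$ if and only if $a\in\lim\mathscr U$ and $x\leq a$ whenever $\up x\in\mathscr U$.

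\section{The space $Y$ and the co-frame $\Gamma Y$}

In this section, we construct the co-frames that will serve as test factors.

Fix a complete lattice $R$ with top element $1$ and an infinite cardinal $\theta>|R|$. Let $\mathscr N$ be the set of nonempty Scott open subsets of $R$. Each of them contains $1$, so $\mathscr N$ is closed under finite intersections. Put
$$Y=\{(r,\alpha,H)\mid r\in R,\ \alpha\leq\theta\text{ is an ordinal},\ H\in\mathscr N,\text{ and }r\in H\text{ if }\alpha=0\}.$$
We call $\alpha$ the \emph{level} of $(r,\alpha,H)$. Order $Y$ by
$$(r,\alpha,H)\leq(r',\alpha',H')\Longleftrightarrow r\leq r',\ \alpha\geq\alpha'\text{ and }H\supseteq H'.$$
Write $t=(1,\theta,R)$. A \emph{cover} is a pair $(D,y)$ of one of the following three types.
\begin{itemize}
\item[(C1)] $D=E\times\{\alpha\}\times\{H\}$ and $y=(\bigvee E,\alpha+1,H)$, where $E\subseteq R$ is directed, $1\leq\alpha<\theta$ and $H\in\mathscr N$.
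\item[(C2)] $D=\{r\}\times\{\theta\}\times\mathscr N$ and $y=(r,0,H)$, where $r\in H\in\mathscr N$.
\item[(C3)] $D=\{t\}$ and $y\in Y$ is arbitrary.
\end{itemize}
In each case $D$ is a directed subset of $Y$. Call $Z\subseteq Y$ \emph{closed} if $Z$ is a lower set and $D\subseteq Z$ implies $y\in Z$ for every cover $(D,y)$. A directed set contained in the union of two lower sets is contained in one of them. Hence these are the closed sets of a topology on $Y$, and $\Gamma Y$ is a co-frame.

Define $\eta:Y\longrightarrow\Gamma Y$ and $f:\Gamma Y\longrightarrow R$ by
$$\eta(y)=\overline{\{y\}},\qquad f(Z)=\bigvee\{r\mid (r,\alpha,H)\in Z\text{ for some }\alpha,H\}.$$
We shall twice use the following observation. If $(S_\alpha)_{1\leq\alpha<\theta}$ is an increasing family of subsets of a set of cardinality less than $\theta$, then $S_\beta=S_{\beta+1}$ for some $1\leq\beta<\theta$.

\section{Main Results}

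In this section, we show that $\Sigma\Gamma Y$ is sober and that irreducible sets lift from $R$ to $\Gamma Y$. We then derive the two characterizations of productive sobriety.

\begin{lemma}\label{lem:eta}
{\rm(1)} The map $\eta$ is monotone, and $\eta^{-1}(\mathscr A)$ is closed in $Y$ for every Scott closed $\mathscr A\subseteq\Gamma Y$.

{\rm(2)} The map $f$ is Scott continuous, and $f(\eta(r,\alpha,H))=r$.
\end{lemma}

\begin{proof}
(1) Closed sets are lower sets, so $\eta$ is monotone. If $(D,y)$ is a cover, then $\eta(D)$ is directed and $\eta(y)\subseteq\overline{D}=\bigvee\eta(D)$. Hence $\eta(D)\subseteq\mathscr A$ implies $\eta(y)\in\mathscr A$.

(2) For $s\in R$, the set $Y_s=\{(r,\alpha,H)\in Y\mid r\leq s\}$ is closed; for (C3), note that $t\in Y_s$ forces $s=1$. Since $f(Z)\leq s$ if and only if $Z\subseteq Y_s$, the map $f$ is a lower adjoint and preserves all suprema. The last assertion follows from $\eta(r,\alpha,H)\subseteq Y_r$.
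\end{proof}

\begin{lemma}\label{lem:scat}
Let $J\subsetneq S\subsetneq Y$ with $J$ and $S$ closed. Then there is $y\in S\setminus J$ such that $S\setminus\up y$ is closed.
\end{lemma}

\begin{proof}
Since $S\neq Y$, we have $t\notin S$ by (C3).

\textbf{Claim 1}: There is $H_0\in\mathscr N$ such that no point $(r,0,H)\in S$ satisfies $H\subseteq H_0$.

The sets $S_\alpha=\{r\mid(r,\alpha,R)\in S\}$ are lower sets of $R$ and increase with $\alpha$. Choose $1\leq\beta<\theta$ with $S_\beta=S_{\beta+1}$. By (C1), $S_\beta$ is Scott closed. Also $1\notin S_\beta$, because $t\notin S$. So $H_0=R\setminus S_\beta\in\mathscr N$. If $(r,0,H)\in S$, then $r\in H$ and $r\in S_0\subseteq S_\beta$. Thus $H\not\subseteq H_0$.

Put
$$W_0=\{(r,\alpha,H)\in S\setminus J\mid H\subseteq H_0\}.$$
Let $W=W_0$ if $W_0\neq\emptyset$, and $W=S\setminus J$ otherwise. In both cases $W$ is a nonempty upper subset of $S$. Choose $y\in W$ of least level $\gamma$. Every point of $S\cap\up y$ then belongs to $W$ and has level exactly $\gamma$.

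\textbf{Claim 2}: If $(D,z)$ is a cover with $D\subseteq S$, then $z\notin\up y$.

Assume that $z\geq y$. As $z\in S$, it lies in $W$ and has level $\gamma$. Since $z\notin J$, there is $d\in D\setminus J$. For a cover of type (C1), $d$ has the same third coordinate as $z$. So $d\in W$, although its level is less than $\gamma$. For a cover of type (C2), write $d=(r,\theta,H)$. The point $(r,\theta,H\cap H_0)\in D$ is above $d$, so it belongs to $W_0$. Hence $W=W_0$, and $z$ is a point of $W_0$ of level $0$, contrary to Claim 1. Type (C3) does not occur, because $t\notin S$.

By Claim 2, the lower set $S\setminus\up y$ is closed.
\end{proof}

\begin{lemma}\label{lem:sober}
$\Sigma\Gamma Y$ is sober.
\end{lemma}

\begin{proof}
Let $\mathscr A$ be an irreducible closed subset of $\Sigma\Gamma Y$, and put $S=\bigcup\mathscr A$. Then $S=\eta^{-1}(\mathscr A)$, which is closed by Lemma~\ref{lem:eta}. It suffices to prove $S\in\mathscr A$. If $S=Y$, then $S=\eta(t)\in\mathscr A$. So suppose that $S\neq Y$, and set
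$$\mathscr J=\{Z\in\Gamma Y\mid Z\cup F\in\mathscr A\text{ for all }F\in\mathscr A\}.$$
Each map $Z\mapsto Z\cup F$ is Scott continuous, so $\mathscr J$ is Scott closed. It contains $\emptyset$ and is closed under binary unions. Hence it has a largest element $J$. Taking $F=\emptyset$ gives $J\in\mathscr A$, and so $J\subseteq S$.

Assume that $J\neq S$, and take $y$ from Lemma~\ref{lem:scat}. A member of $\mathscr A$ which meets $\up y$ contains $\eta(y)$. Therefore
$$\mathscr A\subseteq\{F\mid F\subseteq S\setminus\up y\}\cup\{F\mid F\cup\eta(y)\in\mathscr A\}.$$
Both families on the right are Scott closed, and the first does not contain $\eta(y)\in\mathscr A$. By irreducibility, the second contains $\mathscr A$. This means $\eta(y)\in\mathscr J$, so $y\in J$, a contradiction. Hence $S=J\in\mathscr A$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $P$ be a dcpo and suppose that $\theta>|P\times R|$. Let $C$ be an irreducible closed subset of $\Sigma(P\times R)$ with $1\in\pi_2(C)$. Then
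$$I=\{(x,\eta(r,0,H))\mid (x,r)\in C,\ r\in H\in\mathscr N\}$$
is irreducible in $\Sigma(P\times\Gamma Y)$, and $(\id\times f)(I)=C$.
\end{lemma}

\begin{proof}
The equality follows from Lemma~\ref{lem:eta}(2), as $R\in\mathscr N$. Suppose that $I\subseteq G^1\cup G^2$ with $G^1,G^2$ Scott closed. For $i\in\{1,2\}$, $1\leq\alpha\leq\theta$ and $H\in\mathscr N$, put
$$G^i_{\alpha,H}=\{(x,r)\in P\times R\mid (x,\eta(r,\alpha,H))\in G^i\}.$$
These are lower sets, and they increase with $\alpha$ and with $H$.

\textbf{Claim 1}: For each $H\in\mathscr N$ there is $i$ with $C\subseteq G^i_{\theta,H}$.

Choose $1\leq\beta_i<\theta$ with $G^i_{\beta_i,H}=G^i_{\beta_i+1,H}$. The sections of this set in $P$ are sections of $G^i$, so they are Scott closed. Its sections in $R$ are Scott closed by (C1) and Lemma~\ref{lem:eta}(1). Thus $G^i_{\beta_i,H}$ is Scott closed. From $I\subseteq G^1\cup G^2$ and $(r,\beta_i,H)\leq(r,0,H)$ we obtain
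$$C\cap(P\times H)\subseteq G^1_{\beta_1,H}\cup G^2_{\beta_2,H}.$$
The left side is relatively open in $C$, and it is nonempty because $1\in\pi_2(C)$. So it is dense in $C$, and the right side contains $C$. By irreducibility, $C\subseteq G^i_{\beta_i,H}\subseteq G^i_{\theta,H}$ for some $i$.

\textbf{Claim 2}: There is $i$ such that $C\subseteq G^i_{\theta,H}$ for all $H\in\mathscr N$.

Otherwise $C\not\subseteq G^1_{\theta,H_1}$ and $C\not\subseteq G^2_{\theta,H_2}$ for some $H_1,H_2\in\mathscr N$, and Claim 1 fails for $H_1\cap H_2$.

Fix $i$ as in Claim 2, and let $(x,r)\in C$. The closed set $\{y\in Y\mid(x,\eta(y))\in G^i\}$ contains $\{r\}\times\{\theta\}\times\mathscr N$. By (C2), it contains $(r,0,H)$ whenever $r\in H\in\mathscr N$. Hence $I\subseteq G^i$.
\end{proof}

\begin{theorem}\label{thm:A}
For a dcpo $P$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(1)] $P$ is productively sober.
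\item[\rm(2)] $\Sigma(P\times M)$ is sober for every Scott sober co-frame $M$.
\item[\rm(3)] Every irreducible closed subset of $\Sigma(P\times\sigma(P))$ has the form $\dn p\times B$.
\item[\rm(4)] For every dcpo $Q$, every irreducible closed subset of $\Sigma(P\times Q)$ has the form $\dn p\times B$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(3) are immediate. In (4), the set $B$ is a section and a projection of an irreducible closed set, so it is closed and irreducible. This gives (4)$\Rightarrow$(1). For the other two implications, let $C$ be an irreducible closed subset of $\Sigma(P\times Q)$.

(3)$\Rightarrow$(4). The closure of $\{(x,C^y)\mid(x,y)\in C\}$ in $\Sigma(P\times P^*)$ is irreducible and contained in $\Omega_P$. By (3), it equals some $\dn p\times\mathscr B$. Then $\pi_1(C)\subseteq\dn p$, and $p\in C^y$ for every $y\in\pi_2(C)$. So $C=\dn p\times\pi_2(C)$.

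(2)$\Rightarrow$(4). Fix $y_0\in\pi_2(C)$. Let
$$R=\{F\in P^*\mid F\supseteq C^{y_0}\},$$
a principal ideal of $P^*$ with top element $1=C^{y_0}$. The map $h:Q\longrightarrow R$ given by $h(y)=C^y\cup C^{y_0}$ is Scott continuous. Let $C'$ be the closure of $(\id\times h)(C)$ in $\Sigma(P\times R)$. Then $C'$ is irreducible, $C'\subseteq\Omega_P$, and $1=h(y_0)\in\pi_2(C')$.

Construct $Y$ from $R$ and an infinite cardinal $\theta>|P\times R|$, and let $I$ be the irreducible set that Lemma~\ref{lem:lift} assigns to $C'$. By Lemma~\ref{lem:sober} and (2), the closure of $I$ has a largest element $(p,Z)$. The Scott closed set $(\id\times f)^{-1}(C')$ contains $I$, so $(p,f(Z))\in C'$. This point is also an upper bound of $(\id\times f)(I)=C'$. Consequently $f(Z)=C^{y_0}$ and $\pi_1(C)\subseteq\dn p$. Since $C'\subseteq\Omega_P$, we have $p\in C^{y_0}$. Thus
$$C^{y_0}=\dn p=\pi_1(C).$$
As $y_0\in\pi_2(C)$ was arbitrary, $C=\dn p\times\pi_2(C)$.
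\end{proof}

\begin{corollary}\label{cor:A}
{\rm(1)} If $\sigma(P)$ is Scott sober, then $P$ is productively sober if and only if $\Sigma(P\times\sigma(P))$ is sober.

{\rm(2)} An arbitrary product of productively sober dcpos is productively sober.
\end{corollary}

\begin{proof}
(1) is immediate from conditions (1) and (3) of Theorem~\ref{thm:A}.

(2) Let $C$ be irreducible and closed in $\Sigma((\prod_jP_j)\times Q)$. Apply Theorem~\ref{thm:A}(4) to each $P_j$, treating the remaining factors as one dcpo. We obtain $p=(p_j)_j$ such that every $(x,y)\in C$ satisfies $x\leq p$ and stays in $C$ when $x_j$ is replaced by $p_j$. Replacing finitely many coordinates and taking a directed supremum gives $(p,y)\in C$. So $C=\dn p\times\pi_2(C)$.
\end{proof}

We now express the conditions of Theorem~\ref{thm:A} by means of Lawson compact sets.

\begin{lemma}\label{lem:compact}
Let $P,Q$ be dcpos and let $A\subseteq P$ be Lawson compact.
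\begin{itemize}
\item[\rm(1)] If $C\subseteq P\times Q$ is Scott closed, then so is
$$C[A]=\{(x,y)\mid A\cap\up x\cap C^y\neq\emptyset\}.$$
In particular, $\dn(A\cap F)$ is Scott closed for every $F\in\Gamma P$.
\item[\rm(2)] If $\mathscr U$ is an ultrafilter with $A\in\mathscr U$, then $A$ contains every maximal element of $\lim\mathscr U$.
\item[\rm(3)] Suppose that $B\subseteq A$ contains every maximal element of $\lim\mathscr U$ for every ultrafilter $\mathscr U$ with $B\in\mathscr U$. Then $B$ is Lawson compact.
\item[\rm(4)] The intersection of a nonempty family of Lawson compact subsets of $P$ is Lawson compact. It is nonempty if the family has the finite intersection property.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Clearly $C[A]$ is a lower set. Let $(x_j,y_j)_j$ be directed in $C[A]$ with supremum $(x,y)$. The Lawson closed sets $\up x_j\cap C^{y_j}$ form a filtered family, and each meets $A$. So their intersection $\up x\cap C^y$ meets $A$. For the last assertion, let $Q$ be a singleton.

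(2) Let $a$ be maximal in $\lim\mathscr U$, and let $S\in\mathscr U$. The Scott closed set $\dn(A\cap\overline S)$ contains $A\cap S\in\mathscr U$, so it contains $a$. Hence every member of the filtered family of Lawson closed sets $\up a\cap\overline S$ meets $A$. Their intersection is $\up a\cap\lim\mathscr U=\{a\}$, and so $a\in A$.

(3) An ultrafilter $\mathscr U$ containing $B$ contains $A$, so it has a Lawson limit $b$. Choose a maximal element $a\geq b$ of $\lim\mathscr U$. Then $a\in B$. If $\up x\in\mathscr U$, then $x\leq b\leq a$. Thus $a$ is a Lawson limit of $\mathscr U$.

(4) The first assertion follows from (2) and (3). For the second, extend the family to an ultrafilter $\mathscr U$. It has a Lawson limit, so $\lim\mathscr U$ has a maximal element. By (2), this element lies in every member of the family.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $A\subseteq P$ be Lawson compact and let $G\subseteq P\times P^*$ be Scott closed. Then
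$$B=\{a\in A\mid(a,\dn a)\in G\}$$
is Lawson compact.
\end{lemma}

\begin{proof}
Define $k:P\times P^*\longrightarrow P^*$ by
$$k(x,F)=\dn(A\cap\up x\cap F).$$
This is well defined by Lemma~\ref{lem:compact}(1), applied to $A\cap\up x$, and it is monotone. Let $(x_j,F_j)_j$ be directed with supremum $(x,F)$. If $z\in\bigcap_jk(x_j,F_j)$, then each set $\up z\cap\up x_j\cap F_j$ meets $A$, and compactness gives $z\in k(x,F)$. So $k$ is Scott continuous, and
$$G'=\{(x,F)\mid(x,k(x,F))\in G\}$$
is Scott closed. For $b\in B$ we have $k(b,\dn b)=\dn b$, so $(b,\dn b)\in G'$.

Let $\mathscr U$ be an ultrafilter containing $B$, and let $a$ be maximal in $\lim\mathscr U$. Then $a\in A$ by Lemma~\ref{lem:compact}(2). Fix $S\in\mathscr U$. For $b\in B\cap S$ we have $(b,\overline S)\leq(b,\dn b)$, whence $(b,\overline S)\in G'$. So the Scott closed section $\{x\mid(x,\overline S)\in G'\}$ belongs to $\mathscr U$ and therefore contains $a$. Taking the directed supremum over $S$, we get $(a,\lim\mathscr U)\in G'$. By the maximality of $a$, $k(a,\lim\mathscr U)=\dn a$. Hence $a\in B$, and Lemma~\ref{lem:compact}(3) applies.
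\end{proof}

\begin{theorem}\label{thm:B}
If a dcpo $P$ is productively sober, then $\Lambda P$ is co-sober. The converse holds whenever $\Lambda P$ is compact. In particular, a complete lattice is productively sober if and only if its Lawson space is co-sober.
\end{theorem}

\begin{proof}
Suppose that $P$ is productively sober, and let $A$ be $k$-irreducible. By Lemma~\ref{lem:trace}, a cover of
$$\Delta=\{(a,\dn a)\mid a\in A\}$$
by two Scott closed sets induces a decomposition of $A$ into two Lawson compact sets. So $\Delta$ is irreducible in $\Sigma(P\times P^*)$. By Theorem~\ref{thm:A}, its closure has the form $\dn p\times\mathscr B$, and this closure is contained in $\Omega_P$. Hence $(a,\dn b)\in\Omega_P$, that is, $a\leq b$, for all $a,b\in A$. Thus $A$ is a singleton.

Conversely, suppose that $\Lambda P$ is compact and co-sober. Let $C$ be an irreducible closed subset of $\Sigma(P\times Q)$, and put
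$$A_0=\{a\mid(a,y)\text{ is maximal in }C\text{ for some }y\}.$$
By Lemma~\ref{lem:compact}(4), there is a smallest Lawson compact set $A$ containing the nonempty set $A_0$.

\textbf{Claim}: $A$ is $k$-irreducible.

Let $A=A_1\cup A_2$ with $A_1,A_2$ Lawson compact. Every point of $C$ is below a maximal one, so $C=C[A_1]\cup C[A_2]$. By Lemma~\ref{lem:compact}(1) and irreducibility, we may assume that $C=C[A_1]$. If $(a,y)$ is maximal in $C$, there is $a'\in A_1$ with $a'\geq a$ and $(a',y)\in C$. Then $a=a'$. So $A_0\subseteq A_1$, and $A=A_1$.

By co-sobriety, $A=\{p\}$ for some $p$. Every maximal point of $C$ therefore has first coordinate $p$, and $C=\dn p\times C_p$. By Theorem~\ref{thm:A}, $P$ is productively sober.
\end{proof}

\section{Applications}

In this section, we apply Theorem~\ref{thm:B} to regular frames and to frames of small cardinality.

Let $L$ be a complete lattice. By Lemma~\ref{lem:compact}(4), the Lawson compact subsets of $L$ are the closed sets of a topology $\tau$. Its irreducible closed sets are the $k$-irreducible sets. For $a\in L$, the inclusion of $\up a$ has the Scott continuous retraction $x\mapsto x\vee a$, and $\up x\cap\up a=\up(x\vee a)$. So the Scott and Lawson topologies of the lattice $\up a$ are those inherited from $L$.

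\begin{lemma}\label{lem:tau}
Let $L$ be a complete lattice.
\begin{itemize}
\item[\rm(1)] A Lawson compact set is closed under directed suprema and filtered infima. A set closed under directed suprema and nonempty infima is Lawson compact.
\item[\rm(2)] A Scott compact upper set is Lawson compact.
\item[\rm(3)] If $L$ is a frame, then each map $x\mapsto c\wedge x$ is $\tau$-continuous.
\item[\rm(4)] If $L$ is a frame and is not productively sober, then it has a $k$-irreducible subset with at least two points which is closed under nonempty infima.
\end{itemize}
\end{lemma}

\begin{proof}
If $A$ is Lawson compact and $D\subseteq A$ is directed with supremum $x$, then the sets $\up d\cap\dn x$ $(d\in D)$ meet $A$ and have intersection $\{x\}$. So $x\in A$. Filtered infima are treated dually.

For the rest of (1) and for (2), we use Alexander's subbase lemma. Let $X_0\subseteq L$, and let $\mathscr F$ be a filtered family of Scott closed sets. Assume that $A\cap\up(\bigvee E)\cap F\neq\emptyset$ for all finite $E\subseteq X_0$ and all $F\in\mathscr F$. We need a point of $A\cap\up(\bigvee X_0)\cap\bigcap\mathscr F$. In (1), the elements $\bigwedge(A\cap\up(\bigvee E))$ form a directed subset of $A\cap\bigcap\mathscr F$, and we take their supremum. In (2), the Scott closed sets $\{a\mid a\vee\bigvee E\in F\}$ form a filtered family and each meets $A$. So they have a common point $a\in A$, and we take $a\vee\bigvee X_0$.

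(3) Let $A$ be Lawson compact. By Lemma~\ref{lem:compact}(1) and the frame law, the set
$$G=\{(x,F)\mid(c\wedge x,F)\in\Omega_L[A\cap\dn c]\}$$
is Scott closed in $L\times L^*$. Moreover, $(x,\dn x)\in G$ if and only if $c\wedge x\in A$. By Lemma~\ref{lem:trace}, $\{x\mid c\wedge x\in A\}$ is Lawson compact.

(4) By Theorem~\ref{thm:B}, there is a $k$-irreducible set $A_1$ with at least two points. Put $A_{n+1}=\{a\wedge b\mid a\in A_n,\ b\in A_1\}$. Suppose that $A_n$ is $\tau$-irreducible and that $a\wedge b\in U$ and $a'\wedge b'\in V$, where $U,V\in\tau$, $a,a'\in A_n$ and $b,b'\in A_1$. By (3), we can first find $a''\in A_n$ with $a''\wedge b\in U$ and $a''\wedge b'\in V$, and then $b''\in A_1$ with $a''\wedge b''\in U\cap V$. So every $A_n$ is $\tau$-irreducible. Their increasing union is $\tau$-irreducible and closed under binary meets. By (3), its $\tau$-closure has the same two properties. By (1), this closure is closed under nonempty infima.
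\end{proof}

Every Scott sober dcpo with a core-compact Scott space is productively sober, by the theorem of \cite{GG} recalled in the introduction. The converse is false.

\begin{example}
Let $L$ consist of $0$, $1$ and countably many mutually incomparable copies of the chain $\mathbb N$. For $x\neq0,1$, the set $L\setminus\{x\}$ is Lawson compact by Lemma~\ref{lem:tau}(1). So a $k$-irreducible set is either $\{x\}$ for such an $x$ or a subset of $\{0,1\}$, and in both cases it is a singleton. Hence $L$ is productively sober. On the other hand, a nonempty Scott open set $V$ contains a point $x_n$ of the $n$th chain for each $n$. The Scott open sets $L\setminus(\{0\}\cup\bigcup_{n\geq m}\dn x_n)$ increase to $L\setminus\{0\}$, and none contains $V$. So $\Sigma L$ is not core-compact.
\end{example}

In a frame, $d^*$ denotes the pseudocomplement of $d$, and $d\prec x$ means $d^*\vee x=1$. The frame is \emph{regular} if each $x$ is the supremum of the directed set $\{d\mid d\prec x\}$. In that case every $\up a$ is again a regular frame. Note that $d\prec x$ implies $d^{**}\prec x$. We define a \emph{cap} of a complete lattice to be a Scott compact upper set which is a Scott neighbourhood of the top element and does not contain the bottom element.

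\begin{lemma}\label{lem:cap}
Let $L$ be a frame, $d\in L$, and let $K$ be a cap of $\up d^*$. Then
$$K_d=\up\{k\wedge d\mid k\in K\}$$
is Scott compact and is a Scott neighbourhood of every $x$ with $d\prec x$. Every $z\in K_d$ satisfies $z\wedge d\neq0$. In particular, $K_d$ is a cap of $L$.
\end{lemma}

\begin{proof}
The map $k\mapsto k\wedge d$ is Scott continuous, so $K_d$ is Scott compact. For $k\in K$ we have $k\not\leq d^*$, that is, $k\wedge d\neq0$. Let $N$ be the Scott interior of $K$ in $\up d^*$. The Scott open set $\{x\mid x\vee d^*\in N\}$ contains every $x$ with $d\prec x$. It is contained in $K_d$, because $(x\vee d^*)\wedge d\leq x$.
\end{proof}

\begin{theorem}\label{thm:reg}
A regular frame $L$ is productively sober if and only if $\up a$ has a cap for every $a\neq1$.
\end{theorem}

\begin{proof}
Suppose that these caps exist and that $L$ is not productively sober. Take $A$ from Lemma~\ref{lem:tau}(4). After replacing $L$ by $\up(\bigwedge A)$, we have $0\in A$. Choose $x\in A\setminus\{0\}$ and $d\prec x$ with $d\neq0$. Then $d^*\neq1$, and Lemma~\ref{lem:cap} gives a set $K_d$ whose Scott interior $N$ contains $x$. By Lemmas~\ref{lem:tau}(2) and~\ref{lem:compact}(4),
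$$A=(A\cap K_d)\cup(A\setminus N)$$
is a union of two Lawson compact sets. The first omits $0$ and the second omits $x$, a contradiction.

Conversely, suppose that $a\neq1$ and $\up a$ has no cap. By Theorem~\ref{thm:B}, it suffices to show that $\up a$ is $k$-irreducible. We may assume that $a=0$.

\textbf{Claim 1}: If $A$ is Lawson compact and $x\notin A$, then $x$ has a Scott open neighbourhood $N$ with $N\cap\dn x\cap A=\emptyset$.

Take $N=L\setminus\dn(A\cap\dn x)$ and use Lemma~\ref{lem:compact}(1).

\textbf{Claim 2}: A Lawson compact set $A\neq L$ contains no nonempty Scott open set.

Let $x\notin A$. By regularity and Lemma~\ref{lem:tau}(1), there is $d\prec x$ with $d^{**}\notin A$. If $A$ contained a nonempty Scott open set, then $\up(A\cap\up d^{**})$ would be a cap of $\up d^{**}$. Lemma~\ref{lem:cap}, applied to $d^*$, would then give a cap of $L$.

Now let $A_1,A_2$ be proper Lawson compact subsets of $L$. Choose $b\notin A_2$, and take $N_2$ from Claim 1 for $A_2$ and $b$. The Scott open set $\{x\mid x\wedge b\in N_2\}$ contains $1$, so by Claim 2 it contains some $c\notin A_1$. Then $c\wedge b\notin A_2$. By Lemma~\ref{lem:tau}(3),
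$$A_2'=\{x\mid c\wedge x\in A_2\}$$
is therefore a proper Lawson compact set. Take $N_1$ from Claim 1 for $A_1$ and $c$. By Claim 2 again, there is $x\notin A_2'$ with $c\wedge x\in N_1$. The element $c\wedge x$ lies in neither $A_1$ nor $A_2$. So $L$ is $k$-irreducible.
\end{proof}

\begin{corollary}
A complete Boolean algebra $B$ is productively sober if and only if $\Sigma B$ is locally compact.
\end{corollary}

\begin{proof}
The frame $B$ is regular, and $d\prec x$ means $d\leq x$. Suppose that $\Sigma B$ is locally compact and $a\neq1$. Choose a Scott compact upper neighbourhood $K$ of $1$ with $a\notin K$. Then $K\cap\up a=\{k\vee a\mid k\in K\}$ is a cap of $\up a$. So Theorem~\ref{thm:reg} applies.

Conversely, let $B$ be productively sober, and let $x\in O\in\sigma(B)$. For $0\neq d\leq x$, Theorem~\ref{thm:reg} and Lemma~\ref{lem:cap} give a Scott neighbourhood $K_d$ of $x$, which is Lawson compact. If $z\not\geq x$, then $z\notin K_d$ for $d=x\wedge z^*$. Hence $\bigcap_dK_d\subseteq\up x\subseteq O$. Apply Lemma~\ref{lem:compact}(4) to the sets $K_d$ and $B\setminus O$. We find that some finite intersection of the sets $K_d$ lies in $O$. This intersection is a Scott neighbourhood of $x$. It is Lawson compact, hence Scott compact.
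\end{proof}

Following Telg\'arsky (\cite{Te}), a space is \emph{C-scattered} if every nonempty closed subspace has a point with a compact neighbourhood in that subspace.

\begin{corollary}\label{cor:space}
Let $X$ be a first countable $T_3$ space. Then $\OO(X)$ is productively sober if and only if $X$ is C-scattered. For Polish $X$, this holds if and only if $X$ is $\sigma$-compact.
\end{corollary}

\begin{proof}
In $\OO(X)$ we have $\up U\cong\OO(X\setminus U)$. By Theorem~\ref{thm:reg}, it is enough to prove that, for nonempty $X$, the frame $\OO(X)$ has a cap if and only if some point has a compact neighbourhood. If a nonempty open set $V$ lies in a compact set $K$, then $\up V$ is a cap, because it contains the Scott open set $\{U\mid K\subseteq U\}$. Suppose now that no point has a compact neighbourhood.

\textbf{Claim}: If $\mathscr H\subseteq\OO(X)$ is nonempty and Scott open and $V\in\OO(X)$ is nonempty, then $X\setminus\{w\}\in\mathscr H$ for some $w\in V$.

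Choose a closed set $F\subseteq V$ with nonempty interior. As $F$ is not compact, $X$ has a directed open cover no member of which contains $F$. Some member $U$ belongs to $\mathscr H$, and we take $w\in F\setminus U$.

Assume that $\mathscr K$ is a cap, with Scott interior $\mathscr H$. The Scott open sets $\{U\mid w\in U\}$ $(w\in X)$ cover $\mathscr K$. So some finite set $E\subseteq X$ meets every member of $\mathscr K$. Let $V_0,V_1,\dots$ enumerate the union of countable open neighbourhood bases at the points of $E$. Applying the Claim to the Scott open sets $\{U\mid U\setminus\{w_0,\dots,w_{n-1}\}\in\mathscr H\}$, choose recursively $w_n\in V_n$ with
$$X\setminus\{w_0,\dots,w_n\}\in\mathscr H\subseteq\mathscr K.$$
Every member of $\mathscr K$ contains some $V_n$, hence some $w_n$. By compactness, one of the sets $\{w_0,\dots,w_n\}$ meets every member of $\mathscr K$. This contradicts the displayed formula.

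A $\sigma$-compact Polish space is C-scattered by the Baire category theorem. Conversely, let $X$ be Polish and C-scattered, and let $U$ be the union of all open sets contained in $\sigma$-compact sets. By the Lindel\"of property, $U$ is contained in a $\sigma$-compact set. A point of $X\setminus U$ with a compact neighbourhood in $X\setminus U$ would then belong to $U$. So $U=X$.
\end{proof}

\begin{example}
De Brecht and Kawai proved that, for Polish $X$, the space $\Sigma\OO(X)$ is sober and the space $\Sigma\sigma(\OO(X))$ is quasi-Polish, hence sober (\cite{BK}). By Corollaries~\ref{cor:A}(1) and~\ref{cor:space},
$$\Sigma\bigl(\OO(X)\times\sigma(\OO(X))\bigr)\text{ is sober}\ \Longleftrightarrow\ X\text{ is $\sigma$-compact}.$$
In particular, the countably presented frame $\OO(\mathbb N^{\mathbb N})$ is Scott sober and not productively sober. Theorem~\ref{thm:A} gives a Scott sober co-frame $M$ such that $\Sigma(\OO(\mathbb N^{\mathbb N})\times M)$ is not sober. Then $M$ is not productively sober either, so there is a Scott sober co-frame $M'$ such that $\Sigma(M\times M')$ is not sober. This recovers the theorem of \cite{He} without using the dcpos of \cite{MXJLZ}.
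\end{example}

\begin{theorem}\label{thm:small}
A frame which contains no chain isomorphic to $\mathbb Q$ is productively sober. In particular, every frame with fewer than $2^{\aleph_0}$ elements is productively sober.
\end{theorem}

\begin{proof}
A complete lattice containing a copy of $\mathbb Q$ contains a copy of $\mathbb R$, so the second assertion follows from the first. Let $L$ be a frame containing no copy of $\mathbb Q$. Then every nontrivial lattice that order-embeds in $L$ has a \emph{gap}, that is, a pair $u<v$ with nothing strictly between.

It follows in the usual way that $L$ is spatial. Indeed, if $a\not\leq b$, take a gap $u<v$ in the interval $[a\wedge b,a]$. The map $x\mapsto(x\wedge v)\vee u$ is a frame homomorphism onto $\{u,v\}$ which sends $a$ to $v$ and $b$ to $u$. We may therefore identify $L$ with $(\Gamma X)^{op}$ for a sober space $X$. Directed suprema in $L$ are filtered intersections, and infima are closures of unions. For points of $X$, the symbols $\up$ and $\dn$ refer to the specialization order, and bars now denote closure in $X$. For $Z\in\Gamma X$, put
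$$g(Z)=\{w\in Z\mid w\notin\overline{Z\setminus\dn w}\}.$$

\textbf{Claim 1}: (a) $X$ has no infinite discrete subspace. (b) Every nonempty $S\subseteq X$ has a point $w$ such that $V\cap S\cap\dn w=\{w\}$ for some open set $V$. (c) For every $Z\in\Gamma X$, the set $g(Z)$ is dense in $Z$.

For each subspace $S$, taking closures embeds $\Gamma S$ in $\Gamma X$. So $\OO(S)$ order-embeds in $L$. This gives (a), since the power set of an infinite set contains a copy of $\mathbb Q$. For (b), take a gap $U\subsetneq U'$ in $\OO(S)$. As $S$ is $T_0$, the set $U'\setminus U$ is a singleton $\{w\}$, and $U$ misses $\dn w$. Take $V$ with $V\cap S=U'$. For (c), let $O$ be a nonempty open subset of $Z$. It contains an irreducible open subset $O'$ of $Z$. Otherwise repeated splitting would give infinitely many disjoint nonempty open subsets of $Z$, contrary to (a). By sobriety, $\overline{O'}=\dn w$ for some $w\in Z$. Then $w\in O'\subseteq\dn w$, and so $w\in g(Z)\cap O$.

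Assume that $L$ is not productively sober. By Lemma~\ref{lem:tau}(4) and (1), there is a $k$-irreducible family $\mathscr A\subseteq\Gamma X$ with at least two members, which is closed under filtered intersections and closures of nonempty unions. Put
$$Z_*=\bigcap\mathscr A,\qquad S=\Bigl(\bigcup_{Z\in\mathscr A}g(Z)\Bigr)\setminus Z_*.$$
By (c), $S\neq\emptyset$. Choose $w$ and $V$ as in (b). Shrinking $V$, we may assume that $V\cap Z_*=\emptyset$. Let $T=\up w\cup\dn w$, and set
$$\mathscr A_1=\{Z\in\mathscr A\mid w\in Z\},\qquad
\mathscr A_2=\{Z\in\mathscr A\mid w\notin Z\text{ or }w\in\overline{Z\setminus T}\}.$$
Then $\mathscr A=\mathscr A_1\cup\mathscr A_2$. The family $\mathscr A_1$ is proper because $w\notin Z_*$. It is Lawson compact, being the intersection of $\mathscr A$ with a principal ideal of $L$. The family $\mathscr A_2$ is proper because $w\in g(Z)$ for some $Z\in\mathscr A$. By Lemma~\ref{lem:tau}(1), the next two claims show that $\mathscr A_2$ is Lawson compact, which is a contradiction.

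\textbf{Claim 2}: If $\emptyset\neq\mathscr E\subseteq\mathscr A_2$, then $Z=\overline{\bigcup\mathscr E}\in\mathscr A_2$.

This is clear if $w\notin Z$, or if some member of $\mathscr E$ contains $w$. In the remaining case, let $V'\subseteq V$ be an open neighbourhood of $w$. It meets some $Z'\in\mathscr E$, so by (c) it contains a point $z\in g(Z')$. Then $z\in S\cap V$. Since $w\notin Z'$, we have $z\notin\up w$. In particular $z\neq w$, so $z\notin\dn w$ by the choice of $V$. Thus $V'$ meets $Z\setminus T$, and $w\in\overline{Z\setminus T}$.

\textbf{Claim 3}: If $\mathscr E\subseteq\mathscr A_2$ is filtered, then $Z=\bigcap\mathscr E\in\mathscr A_2$.

Otherwise $w\in Z$ and $w\notin\overline{Z\setminus T}$, while $w\in\overline{Z'\setminus T}$ for every $Z'\in\mathscr E$. We choose recursively $Z_0\supseteq Z_1\supseteq\cdots$ in $\mathscr E$ and points $e_n\in Z_n\setminus T$, starting with an arbitrary $Z_0$. At step $n$, the closed set
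$$\overline{Z\setminus T}\cup\dn e_0\cup\dots\cup\dn e_{n-1}$$
does not contain $w$. So there is $e_n\in Z_n\setminus T$ outside it. Then $e_n\notin Z$, and we choose $Z_{n+1}\subseteq Z_n$ in $\mathscr E$ with $e_n\notin Z_{n+1}$. The closed set $\dn e_0\cup\dots\cup\dn e_{n-1}\cup Z_{n+1}$ contains $e_m$ for all $m\neq n$ and omits $e_n$. Hence the points $e_n$ form an infinite discrete subspace, contrary to (a).
\end{proof}

\begin{corollary}
Let $Q$ be a Scott sober dcpo, and let $(L_j)_{j\in J}$ be any family of frames, each with fewer than $2^{\aleph_0}$ elements. Then $\Sigma\bigl(Q\times\prod_{j\in J}L_j\bigr)$ is sober. Moreover, the least cardinality of a frame which is not Scott sober is $2^{\aleph_0}$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:small} and Corollary~\ref{cor:A}(2). It gives the lower bound in the second. A frame of cardinality $2^{\aleph_0}$ with a non-sober Scott space is given in \cite{Xu}, based on an example of He and Zhao.
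\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. de Brecht, T. Kawai, On the commutativity of the powerspace constructions, Log. Methods Comput. Sci. 15(3) (2019), Paper 13.

\bibitem{ELS} M. Escard\'o, J. Lawson, A. Simpson, Comparing Cartesian closed categories of (core) compactly generated spaces, Topology Appl. 143 (2004) 105--145.

\bibitem{GG} G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.

\bibitem{He} Z. He, The product of two Scott sober complete lattices is not always Scott sober, arXiv:2609.39246.

\bibitem{Is} J. Isbell, Completion of a construction of Johnstone, Proc. Amer. Math. Soc. 85 (1982) 333--334.

\bibitem{JX} W. Ji, X. Xu, Scott spaces of complete Boolean algebras need not be co-sober, arXiv:2608.08484.

\bibitem{JJL} X. Jia, A. Jung, Q. Li, A note on coherence of dcpos, Topology Appl. 209 (2016) 235--238.

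\bibitem{Jo} P.T. Johnstone, Scott is not always sober, in: Continuous Lattices, Lecture Notes in Math. 871, Springer, 1981, 282--283.

\bibitem{MXJLZ} H. Miao, X. Xi, X. Jia, Q. Li, D. Zhao, Products of two sober dcpo's need not be sober, arXiv:2408.08587.

\bibitem{MXLZ} H. Miao, X. Xi, Q. Li, D. Zhao, Not every countable complete distributive lattice is sober, Math. Structures Comput. Sci. 33 (2023) 809--831.

\bibitem{Te} R. Telg\'arsky, C-scattered and paracompact spaces, Fund. Math. 73 (1971) 59--74.

\bibitem{XL} X. Xi, J. Lawson, On well-filtered spaces and ordered sets, Topology Appl. 228 (2017) 139--144.

\bibitem{XSZ} X. Xi, C. Shen, D. Zhao, Sobriety of regular open algebras in second-countable $T_3$ spaces, arXiv:2608.11598.

\bibitem{Xu} X. Xu, Scott topologies on products of countable complete Heyting algebras, arXiv:2609.18032.

\bibitem{XJ} X. Xu, W. Ji, Every countable meet-continuous lattice is Scott sober, arXiv:2609.19612.

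\bibitem{XXZ} X. Xu, X. Xi, D. Zhao, A complete Heyting algebra whose Scott space is non-sober, Fund. Math. 252 (2021) 315--323.

\bibitem{XZ} X. Xu, D. Zhao, Some open problems on well-filtered spaces and sober spaces, Topology Appl. 301 (2021) 107540.

\end{thebibliography}

\end{document}
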